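# Local velocimetry below the projection-noise floor: from vortex flows to zero-point fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that both components of the velocity field of a two-dimensional (2D) atomic superfluid can be imaged in one shot, with less noise than linear atom optics allows. We prove that a linear measurement that displaces uncorrelated atoms by at most $R$ has a velocity noise power of at least $\hbar^2/(4m^2nR^2)$, where $m$ is the atom mass and $n$ the density. A spin-1 interferometer reaches this floor for both components at once, and spin-changing collisions take it below the floor. For a slow exponential ramp of the quadratic Zeeman energy, which we solve exactly in Bogoliubov theory, the long-wavelength noise is proportional to the ramp rate. We apply this first to smooth flows, including those around vortices, and second to a gas at rest, where the method approaches the quantum Cramér–Rao bound for all measurements.

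---

The flow of an atomic Bose–Einstein condensate is encoded in the phase of its wavefunction $\psi=\sqrt n\,e^{i\theta}$,

$$\mathbf v=(\hbar/m)\nabla\theta .\tag{1}$$

Turbulent flows and quantum fluctuations do not repeat from one experimental run to the next. What can be learned about them therefore depends on the noise in a single image of $\mathbf v(\mathbf r)$.

Such images have only recently become available. Following work with Bragg scattering [1] and tracer particles [2], Zhang *et al.* [3] mapped $\mathbf v$ by interfering a 2D condensate with a displaced copy of itself. They measured one component per shot, and averaged about 300 shots for their vortex data. Kath *et al.* [4] obtained both components in one shot by velocity-selective Bragg outcoupling. Cooper, Yang, and Weitenberg [5] proposed reading out local momenta with momentum-dependent spin rotations. In all three schemes the measurement acts on each atom separately and adds projection noise.

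Squeezing is the standard remedy for such noise [6], and has been used in optical imaging [7]. In spin-1 condensates it has been observed [8], predicted to be spatially multimode [9], and detected in two observables at once [10]. Squeezing by control of the quadratic Zeeman energy [11] and imaging of spin vacuum fluctuations [12] have also been studied. For optical phase gradients, a quantum trade-off between precision and resolution is known [13]. To our knowledge, however, the noise limit of local velocimetry has been neither determined nor surpassed.

In this Letter we do both. We derive a sharp floor for linear velocimeters, give a single-shot protocol that reaches it, and show that the gas's own collisions lower the noise further. The floor is an exact inequality. The results on squeezing hold in Bogoliubov theory, for fast pulses and ideal imaging. We report no experiments or simulations. Derivations are in the Supplemental Material.

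We consider a 2D spin-1 gas with interaction energy density $(g_0n^2+g_2\mathbf F^2)/2$, where $\mathbf F$ is the spin density and $g_0,g_2>0$, as in $^{23}$Na [14]. The superfluid occupies the $m_F=0$ state $|0\rangle$ and has chemical potential $\mu=g_0n$. The two spectator states $|j\rangle=F_j|0\rangle$, with $j=x,y$, are initially empty and have quadratic Zeeman energy $q$. We write their fields as

$$\hat\psi_j=\psi\,(w_j+iu_j),$$

with $w_j,u_j$ Hermitian, so that $2n\mathbf w$ is the transverse magnetization.

The measurement has two steps. The first is the shear

$$W=e^{-iR\,\boldsymbol\Lambda\cdot\mathbf p/\hbar},\qquad \Lambda_j=i\big(|j\rangle\langle0|-|0\rangle\langle j|\big).\tag{2}$$

It moves no atom farther than $R$. It turns a plane wave of velocity $\mathbf v$ into the spinor $\cos\alpha\,|0\rangle+\sin\alpha\sum_j(v_j/v)|j\rangle$, with $\alpha=mRv/\hbar$. Up to phase pulses that multiply the $m_F=\pm1$ states by $\pm i$, $W$ is evolution under a coupling $\mathbf F\cdot\mathbf p$, which can be built from alternating spin-dependent translations [15].

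Rotations of this type were proposed in Ref. [5] for a fully polarized spin. There the two velocity components appear in conjugate spin components, which cannot both be squeezed. Starting from $|0\rangle$ puts them in the commuting fields $w_x$ and $w_y$.

The second step is to image the densities $n_a$ in the three orthonormal states

$$|e_a\rangle=\Big(|0\rangle+\sqrt2\sum_jt_{a,j}|j\rangle\Big)\Big/\sqrt3,\qquad a=1,2,3,$$

where the $\mathbf t_a$ are unit vectors $120^\circ$ apart. These states are the discrete Fourier transform of the Zeeman states. The velocity estimate is

$$\tilde{\mathbf v}=\frac{\hbar}{mR}\,\frac{\boldsymbol\tau}{|\boldsymbol\tau|}\arctan|\boldsymbol\tau|,\qquad \boldsymbol\tau=\sqrt2\,\frac{\sum_a\mathbf t_a\sqrt{n_a}}{\sum_a\sqrt{n_a}} .\tag{3}$$

It is exact for uniform flows with $\alpha<\arctan(1/\sqrt2)\approx0.615$. For flows that vary on a scale $\ell\gg R$, its bias is $O(R^2/\ell^2)$ in units of $\hbar/mR$. The same images give $n=\sum_an_a$.

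To leading order in $R/\ell$, the noise that the measurement adds to the gas's own velocity is

$$\delta\tilde{\mathbf v}=(\hbar/mR)\,\mathsf M\,\mathbf w .\tag{4}$$

The matrix $\mathsf M$ has eigenvalue $1$ along $\mathbf v$ and $\alpha/\sin\alpha<1.07$ across it. Suppose the noise power of $\mathbf w$ is $\zeta^2$ times its vacuum value $1/(4n)$. Then, for a smooth weight $\mathbf f(\mathbf r)$,

$$\mathrm{Var}\int\mathbf f\cdot\delta\tilde{\mathbf v}\,d^2r=\int\zeta^2P_0\,|\mathsf M\mathbf f|^2\,d^2r,\qquad P_0=\frac{\hbar^2}{4m^2nR^2}.\tag{5}$$

The power $P_0$ is a floor for linear methods. By a *linear velocimeter* we mean any single-particle isometry into any number of output channels, followed by position-resolved atom counting. It has *range* $R$ if it moves no atom farther than $R$, apart from a rigid shift of each output image. The range sets the locality of the measurement.

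Let all atoms occupy the orbital $\psi$, and change the flow by $\theta\to\theta+\lambda g(\mathbf r)$. For every linear velocimeter of range $R$, every $\psi$, and every $\rho>0$, the Fisher information about $\lambda$ obeys

$$I[g]\le4R^2\Big(1+\frac R\rho\Big)^2\int n(\mathbf r)\max_{|\mathbf r'-\mathbf r|\le2(\rho+R)}|\nabla g(\mathbf r')|^2\,d^2r .\tag{6}$$

For $\ell\gg R$, the choice $\rho=\sqrt{R\ell}$ reduces the right side to $4R^2\int n|\nabla g|^2d^2r$. This is exactly the information in a velocity image with white noise of power $P_0$.

With empty spectators, $\zeta=1$, so Eq. (5) attains the bound for slow flows, simultaneously for all smooth $g$. Any $\zeta<1$ then beats every linear velocimeter of the same range. This class includes the interferometer of Ref. [3], the spin rotation just mentioned, and the Bragg method of Ref. [4] when free dispersion is neglected. Ideally operated, the interferometer of Ref. [3] has noise power $4.46\,P_0$ for its one component (see End Matter). For two shots and both components, our variance is smaller by a factor $8.9/\zeta^2$.

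To obtain $\zeta<1$, we lower the Zeeman energy as $q\propto e^{-\gamma t}$, from a large value to nearly zero, before the shear. In Bogoliubov theory this leaves $\psi$ undisturbed. In any flow, each spectator obeys

$$\hbar D_tw=(L+q)u,\qquad \hbar D_tu=-(L+q+G)w,\tag{7}$$

where

$$D_t=\partial_t+\mathbf v\cdot\nabla,\qquad L=-\frac{\hbar^2}{2mn}\nabla\cdot n\nabla,\qquad G=2g_2n .$$

For a uniform gas these equations can be solved exactly. At zero wave number the ramp gives

$$\zeta^2(n)=\frac{1-e^{-\beta}}{\beta},\qquad\beta=\frac{\pi G}{\hbar\gamma}.\tag{8}$$

At wave number $k$, with $\varepsilon_k=\hbar^2k^2/2m$ and $E_k=\sqrt{\varepsilon_k(\varepsilon_k+G)}$, it gives

$$\zeta_k^2\le\frac{\varepsilon_k}{E_k}\coth\frac{\pi E_k}{\hbar\gamma}.\tag{9}$$

Equation (8) gives $\zeta<1$ at every density, and the squeezed quadrature is always $\mathbf w$. One global ramp therefore works for an unknown, inhomogeneous cloud. For $\beta\gg1$ the noise power is $\hbar^3\gamma/(8\pi m^2g_2R^2n^2)$, which falls as $1/n^2$ rather than $1/n$.

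Our first application is to flowing gases. Let the ramp take place within a flow that varies slowly in space and time. Then Eq. (5) holds with the local value $\zeta^2(n(\mathbf r))$ from Eq. (8), wherever $\mathbf f$ avoids zeros of the density.

As an example, take a vortex and an azimuthal weight $\mathbf f\propto1/r$ on a large annulus $r_1<r<r_2$, with smoothed edges. One shot gives the circulation $\Gamma$ with error

$$\frac{\delta\Gamma}{h/m}=\frac{\zeta}{\sqrt{8\pi nR^2\ln(r_2/r_1)}} .$$

This is $0.03\,\zeta$ for $n=40\,\mu\mathrm m^{-2}$, $R=1\,\mu$m, and $r_2/r_1=e$.

A transient flow may be too fast for the ramp. One can then ramp first, in the uniform gas, and start the flow afterwards with any spin-independent potential. Let the flow be smooth, with $n>0$ and periodic boundaries. Define the accumulated strain $\Sigma=2\int dt\,\max_{\mathbf r}\|\mathsf e\|$, where $\mathsf e_{jl}=(\partial_jv_l+\partial_lv_j)/2$. At any later time, and for any smooth scalar weight $f$,

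$$\mathrm{Var}\int nfw_j\,d^2r\le\frac{e^{\Sigma}}4\Big[\sqrt{\mathcal K\mathcal G}+\frac{\hbar\gamma}{\pi}\mathcal G\Big],\tag{10}$$

where

$$\mathcal K=\frac{\hbar^2}{2m}\int n|\nabla f|^2d^2r,\qquad\mathcal G=\int\frac{nf^2}{G}\,d^2r .$$

No gradient expansion enters this bound, and Eq. (4) converts it to velocity noise in the limit of small $R$. For nearly uniform density it reads $\zeta^2\le e^\Sigma(\xi_sk_f+1/\beta)$, where $\xi_s=\hbar/\sqrt{2mG}$ and $k_f$ is the rms wave number of $f$. The squeezing thus survives strains of order unity, however long they take to accumulate.

Our second application is to a uniform gas in its ground state. Here we can treat all wavelengths and compare with every possible measurement, including nonlocal ones such as matter-wave phase contrast [16].

By the quantum Cramér–Rao bound [17], no unbiased measurement determines the amplitude of a normalized phase mode with variance below $1/(4nS_k)$. Here $S_k=\sqrt{\varepsilon_k/(\varepsilon_k+2\mu)}$ is the structure factor, and the bound equals the zero-point variance of that mode. For our protocol, the ratio of the total variance to this limit is

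$$\mathcal R_k=1+S_k\zeta_k^2\cot^2(Rk)\le1+\frac{\xi_d\xi_s}{R^2}\coth\frac{\pi E_k}{\hbar\gamma},\qquad0<Rk\le\frac\pi2,\tag{11}$$

with $\xi_d=\hbar/\sqrt{4m\mu}$.

Without the ramp, $\mathcal R_k\simeq1+\xi_d/(R^2k)$ diverges at long wavelengths. With a ramp such that $E_k\ge\hbar\gamma/2$ for the lowest mode of the box, $\mathcal R_k\le1+1.1\,\xi_d\xi_s/R^2$ for all resolved modes. For $R^2\gg\xi_d\xi_s$, a fixed, local measurement is then essentially optimal, and the noise in its phase maps is mostly the zero-point motion of the fluid.

For $^{23}$Na, $g_2/g_0\approx0.036$ [18]. At $\mu/h=1$ kHz, this gives $\xi_d=0.33\,\mu$m and $\xi_s=1.75\,\mu$m. A ramp with $1/\gamma=7$ ms gives $\zeta^2=0.10$ in Eq. (8). With $R=2\,\mu$m, we find $\mathcal R_k\le1.16$ for all wavelengths from $8$ to $70\,\mu$m. Without the ramp, $\mathcal R_k=1.9$ at $70\,\mu$m.

In summary, linear local velocimetry has a sharp noise floor. A spin-1 shear reaches it for both velocity components in one shot, and one ramp of a uniform field passes below it. The gain is largest at long wavelengths, and could benefit measurements of large-scale turbulent flow and of quantum velocity fluctuations.

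## End Matter

*Noise of the Raman–Bragg interferometer* – In Ref. [3] the two copies have amplitude ratio $\eta=1.86$ and separation $\mathbf r_{\rm T}$ along $x$, so the range is $R=|\mathbf r_{\rm T}|/2$. One output is imaged. Its density is $(n/2)(1+V\cos\Phi)$, with $V=2\eta/(1+\eta^2)$. Averaged over a fringe, the Fisher information per unit area about $\Phi$ is

$$\frac n2\Big\langle\frac{V^2\sin^2\Phi}{1+V\cos\Phi}\Big\rangle=\frac n2\Big(1-\sqrt{1-V^2}\Big)=\frac n{1+\eta^2}.$$

Since $|\partial\Phi/\partial v_x|=2mR/\hbar$, the noise power is $(1+\eta^2)P_0=4.46\,P_0$. Our comparison is at equal $R$. The unambiguous velocity range of that interferometer, $\pi\hbar/(2mR)$ per component, is wider than that of Eq. (3).

*A two-component version* – For one velocity component, two internal states suffice. Let $Z$ be the polarization, $\Delta g=g_{\uparrow\uparrow}+g_{\downarrow\downarrow}-2g_{\uparrow\downarrow}$, and $Z_0=(g_{\downarrow\downarrow}-g_{\uparrow\uparrow})/\Delta g$. The interaction energy density is a spin-independent term plus $\Delta g\,n^2(Z-Z_0)^2/8$.

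Take for $|0\rangle$ the superposition with polarization $Z_0$, and split it from the orthogonal state by $q$ with a radio-frequency field. To first order, $Z-Z_0=\pm2\sqrt{1-Z_0^2}\,w$. Equation (7) therefore holds with $G=\Delta g(1-Z_0^2)n/2$.

For $^{39}$K at 58.1 G, the scattering lengths $(31,220,-53)\,a_0$ [3] give a stable mixture. At the density and confinement of the rarefaction experiment in Ref. [3], they give $G/\hbar\approx7.1\,\mathrm{ms}^{-1}$. With $1/\gamma=1$ ms, Eq. (9) yields $\zeta_k^2\lesssim0.09$ at all wavelengths above $25\,\mu$m.

*Idealizations* – We work to leading order in $1/n$ at fixed $\mu$ and $G$. This requires many atoms per pixel and a small spectator population, and we have not calculated the corrections.

We treat the shear and readout as instantaneous and phase-stable. During pulses of duration $T$, collisions can mix the antisqueezed quadrature into the signal, and a rough condition for neglecting this is $GT/\hbar\ll\zeta^2$. That is mild for sodium, but demands $T\ll10\,\mu$s in the potassium example. A detection efficiency $\eta_{\rm d}$ replaces $\zeta^2$ by $\zeta^2+(1-\eta_{\rm d})/\eta_{\rm d}$.

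## Supplemental material

### Proof of the floor, Eq. (6)

Let $U$ be the isometry, and let $\Psi=U\psi$ have channel components $\Psi_a$. Rigid shifts of the output images do not change $I$. We may therefore assume that the kernel $U(\mathbf r,\mathbf r')$ vanishes for $|\mathbf r-\mathbf r'|>R$.

For independent atoms,

$$I=\sum_a\int\frac{(\partial_\lambda|\Psi_a|^2)^2}{|\Psi_a|^2}\,d^2r,\qquad\partial_\lambda\Psi=ig\Psi+i[U,g]\psi .$$

The term $ig\Psi$ does not change any $|\Psi_a|^2$. Hence $I\le4\|[U,g]\psi\|^2$.

Suppose first that $|\nabla g|\le C$ everywhere. For unit vectors $\phi$ and $\chi$, the function $z\mapsto\langle\chi|e^{-izg}Ue^{izg}|\phi\rangle$ is bounded by 1 on the real line. It contains only frequencies $g(\mathbf r')-g(\mathbf r)$, of modulus at most $RC$. Bernstein's inequality [19] states that a function bounded by 1, with spectrum in $[-\omega,\omega]$, has derivative bounded by $\omega$. At $z=0$ this gives $\|[U,g]\|\le RC$.

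To localize the estimate, let $B$ and $B^+$ be the disks of radii $\rho$ and $\rho+R$ about a point $\mathbf c$. Let $\bar g$ be $g$ composed with the nearest-point projection onto $B^+$. Its Lipschitz constant is at most $C_{\mathbf c}=\max_{B^+}|\nabla g|$. The finite range gives $1_B[U,g]\psi=1_B[U,\bar g]\,1_{B^+}\psi$, so

$$\|1_B[U,g]\psi\|^2\le R^2C_{\mathbf c}^2\int_{B^+}n\,d^2r .$$

Now integrate over $\mathbf c$. The left side becomes $\pi\rho^2\|[U,g]\psi\|^2$. On the right, each $\mathbf r$ lies in $B^+$ for a set of centers of area $\pi(\rho+R)^2$, and all those disks lie within $2(\rho+R)$ of $\mathbf r$. This proves Eq. (6).

### Shear and readout, Eqs. (3)–(5)

The operator $W$ propagates the equation $\partial_s\Psi=-\boldsymbol\Lambda\cdot\nabla\Psi$ from $s=0$ to $s=R$. This is a symmetric hyperbolic system with characteristic speeds $0$ and $\pm1$, so $W$ has range $R$.

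On a plane wave with wave vector $\mathbf K$, $W$ acts as a real matrix $W(\mathbf K)$. This is the rotation by $\alpha=RK$ in the plane of $|0\rangle$ and $\hat{\mathbf K}=\mathbf K/K$. The readout amplitudes are

$$m_a=\big(\cos\alpha+\sqrt2\,\sin\alpha\;\mathbf t_a\cdot\hat{\mathbf K}\big)/\sqrt3 ,$$

and are positive for $\tan\alpha<1/\sqrt2$. Using $\sum_a\mathbf t_a=0$ and $\sum_at_{a,j}t_{a,l}=\tfrac32\delta_{jl}$, we obtain $\boldsymbol\tau=\hat{\mathbf K}\tan\alpha$, which is Eq. (3).

For a nonuniform flow, set $\mathbf K=\nabla\theta$ and let $s(\mathbf r)$ be a slowly varying spinor. Taylor expansion under the compactly supported kernel gives

$$W[s\,e^{i\theta}]=e^{i\theta}\Big[W(\mathbf K)s-i\Big(\frac{\partial W}{\partial K_j}\partial_js+\frac12\frac{\partial^2W}{\partial K_j\partial K_l}(\partial_jK_l)\,s\Big)+O\Big(\frac{R^2}{\ell^2}\Big)\Big].\tag{S1}$$

For $s=\sqrt n\,|0\rangle$, the first correction is purely imaginary. Where the $m_a$ are bounded away from zero, it follows that $\sqrt{n_a}=\sqrt n\,m_a[1+O(R^2/\ell^2)]$. This proves the bias estimate. The output phases are $\theta_a=\theta+O(R/\ell)$.

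To first order in the field fluctuation $\delta\Psi$,

$$\int\mathbf f\cdot\delta\tilde{\mathbf v}\,d^2r=\mathrm{Re}\int(W^\dagger h)^\dagger\delta\Psi\,d^2r,\qquad h=\sum_ae^{i\theta_a}\Big(\mathbf f\cdot\frac{\partial\tilde{\mathbf v}}{\partial\sqrt{n_a}}\Big)|e_a\rangle .$$

The expansion (S1), applied to $W^\dagger$, gives $W^\dagger h=W(\mathbf K)^{\rm T}h$ up to a remainder of relative norm $O(R/\ell)$.

The leading term is the response of a uniform flow. Since $W(\mathbf K)$ is real, only the real part of $e^{-i\theta}\delta\Psi$ contributes. Its $|0\rangle$ component rescales all $n_a$ equally and drops out of $\boldsymbol\tau$. The component of $\mathbf w$ along $\mathbf K$ adds to $\alpha$. The perpendicular component rotates $\hat{\mathbf K}$ by $w_\perp/\sin\alpha$. Together these give Eq. (4).

The $|0\rangle$ component of the remainder carries the gas's own fluctuations. Its spectator components are negligible as $R/\ell\to0$ for a ramp of fixed duration, by Eq. (S3) below.

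To compare Eq. (5) with Eq. (6), choose $\mathbf f=(n/\zeta^2)\mathsf M^{-2}\nabla g$. The resulting estimate of $\lambda$ has inverse variance

$$4R^2\int(n/\zeta^2)\,|\mathsf M^{-1}\nabla g|^2\,d^2r .$$

This equals the floor for $\zeta=1$ and $\alpha\to0$.

### Spin dynamics in a moving condensate, Eq. (7)

The condensate obeys $i\hbar\partial_t\psi=\mathcal H\psi$, with $\mathcal H=-\hbar^2\nabla^2/2m+V_{\rm ext}+g_0n$. To quadratic order, the two spectators decouple from each other and from the density modes. Each has the Hamiltonian

$$\int\Big[\hat\psi_j^\dagger(\mathcal H+q)\hat\psi_j+\frac{g_2}2\big(\psi^*\hat\psi_j+\psi\hat\psi_j^\dagger\big)^2\Big]d^2r .$$

Insert $\hat\psi_j=\psi\chi$, with $\chi=w+iu$, and use $\nabla\psi/\psi=\nabla n/2n+im\mathbf v/\hbar$. The Heisenberg equation becomes $i\hbar D_t\chi=(L+q)\chi+Gw$, which is Eq. (7).

Define $\langle a,b\rangle=\int nab\,d^2r$. The operator $L$ is symmetric and nonnegative in this product, and the continuity equation gives $\frac d{dt}\int nF\,d^2r=\int nD_tF\,d^2r$. Hence

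$$\Omega=\langle w_1,u_2\rangle-\langle u_1,w_2\rangle$$

is conserved for any two solutions.

Let $X=(w_f,u_f)$ be the classical solution that equals $(0,f)$ at the measurement time $t$. Conservation of $\Omega$ gives, for any earlier time $t_0$,

$$\langle f,w\rangle_t=\big[\langle u_f,w\rangle-\langle w_f,u\rangle\big]_{t_0}.\tag{S2}$$

If the spectators are empty at $t_0$, the variance of this operator is $\|X(t_0)\|^2/4$, where $\|X\|^2=\langle w_f,w_f\rangle+\langle u_f,u_f\rangle$. For any classical solution, Eq. (7) also gives

$$\Big|\frac d{dt}\|X\|^2\Big|=\frac2\hbar\,|\langle u_f,Gw_f\rangle|\le\frac{G_{\max}}{\hbar}\|X\|^2 .\tag{S3}$$

Written for the field $\psi\chi$, this estimate involves only the pair-creation term. It therefore also holds when $\psi$ contains vortices.

### Exact solution for the ramp, Eqs. (8) and (9)

Exponential ramps are known to lead to confluent hypergeometric equations (see, e.g., Ref. [20]). We give the solution needed here. It refers to the limit in which the ramp starts at very large $q$ and ends at very small $q$.

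In a uniform gas, write

$$\sqrt n\,\chi_{\mathbf k}=A\,b_{\mathbf k}+B^*b_{-\mathbf k}^\dagger,$$

where the $b_{\mathbf k}$ annihilate the initial vacuum. Define

$$x=\frac q{\hbar\gamma},\quad D=x\frac d{dx},\quad\sigma=\frac G{2\hbar\gamma},\quad\kappa=\frac{\varepsilon_k}{\hbar\gamma}+\sigma,\quad\nu=\sqrt{\kappa^2-\sigma^2}=\frac{E_k}{\hbar\gamma}.$$

Equation (7) becomes

$$-iDA=(x+\kappa)A+\sigma B,\qquad-iDB=-(x+\kappa)B-\sigma A .$$

Eliminating $B$ gives

$$D^2A+[x^2+(2\kappa-i)x+\nu^2]A=0 .$$

The solution with $|A|\to1$ and $B\to0$ as $x\to\infty$ is the Whittaker function

$$A=e^{-\pi\kappa/2}(2x)^{-1/2}\,\mathcal W_{1/2+i\kappa,\,i\nu}(-2ix).$$

At late times, $x\to0$, and $A\to A_+x^{i\nu}+A_-x^{-i\nu}$. We use the connection formula for $\mathcal W$ [21, §13.14] and $|\Gamma(iy)|^2=\pi/(y\sinh\pi y)$ to find

$$|A_-|^2=e^{-\pi(\kappa+\nu)}\Big|\frac{\Gamma(2i\nu)}{\Gamma(-i(\kappa-\nu))}\Big|^2=\frac{\kappa-\nu}{2\nu}\,e^{-\pi(\kappa+\nu)}\,\frac{\sinh\pi(\kappa-\nu)}{\sinh2\pi\nu}.$$

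The prefactor $(\kappa-\nu)/2\nu$ is the squared Bogoliubov hole amplitude at $q=0$. Dividing by it gives the final quasiparticle number,

$$N_k=\frac{1-e^{-2\pi(\kappa-\nu)}}{e^{4\pi\nu}-1}\le\frac1{e^{4\pi\nu}-1}.$$

The final state is a squeezed vacuum of quasiparticles. Its covariance matrix is therefore at most that of the ground state multiplied by

$$\big(\sqrt{N_k}+\sqrt{N_k+1}\big)^2\le\coth\pi\nu .$$

In the ground state, $w$ and $u$ are uncorrelated, with variances $\varepsilon_k/E_k$ and $E_k/\varepsilon_k$ in vacuum units. For real mode amplitudes normalized with $\langle\cdot,\cdot\rangle$, and any real $a,b$, we thus have

$$\mathrm{Var}(a\,w_k+b\,u_k)\le\frac{\coth\pi\nu}{4E_k}\big[\varepsilon_ka^2+(\varepsilon_k+G)b^2\big].\tag{S4}$$

Setting $b=0$ gives Eq. (9).

At $k=0$, we have $\zeta^2=|y|^2$ with $y=A+B$, and Eq. (7) gives

$$y''+(1+2\sigma/x)\,y=0 .$$

This is the $s$-wave Coulomb equation with Sommerfeld parameter $-\sigma$. The initial condition selects the outgoing wave of unit amplitude. Its squared modulus at $x=0$ is the inverse Sommerfeld factor, $(1-e^{-2\pi\sigma})/(2\pi\sigma)$ [21, Ch. 33]. Since $2\pi\sigma=\beta$, this is Eq. (8).

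### Ramp within a slowly varying flow

Fix a ramp of finite duration. Let $n$, $\mathbf v$, and $f$ vary on a length scale $\ell\to\infty$, and on a time scale proportional to $\ell$. Assume that $n$ is bounded above everywhere, and bounded away from zero near the support of $f$.

Let $X_0$ solve Eq. (7) without $L$, along the fluid trajectories, with final value $(0,f)$. It solves the full equation up to the residual $LX_0$, whose relative norm is $O(\ell^{-2})$. By Eq. (S3) and Duhamel's formula,

$$\|X-X_0\|=O(\ell^{-2})\,\|X_0\| .$$

Along each trajectory, $n\,d^2r$ is conserved and $G$ is constant up to $O(1/\ell)$. Each fluid element therefore follows the $k=0$ problem at its own density. Equation (S2) gives

$$\mathrm{Var}\langle f,w\rangle=\tfrac14\int nf^2\zeta^2(n)\,d^2r\,[1+O(1/\ell)] .$$

The factor $\zeta^2(n)$ tends to Eq. (8) as the ramp is extended at both ends. Combining this with Eq. (4), and using the independence of $w_x$ and $w_y$, gives Eq. (5).

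### Survival of the squeezing, Eq. (10)

After the ramp, $q=0$. For a classical solution define the energy

$$H=\langle w,(L+G)w\rangle+\langle u,Lu\rangle .$$

We differentiate it using $D_t\partial_ju=\partial_jD_tu-(\partial_jv_l)\,\partial_lu$ and $D_tG=-G\,\nabla\cdot\mathbf v$. The terms containing $D_tu$ and $D_tw$ cancel by Eq. (7), leaving

$$\frac{dH}{dt}=-\int n\Big[\frac{\hbar^2}m\big(\nabla u\cdot\mathsf e\nabla u+\nabla w\cdot\mathsf e\nabla w\big)+G(\nabla\cdot\mathbf v)\,w^2\Big]d^2r .$$

In 2D, $|\nabla\cdot\mathbf v|\le2\|\mathsf e\|$. Hence $|dH/dt|\le2\max_{\mathbf r}\|\mathsf e\|\,H$, and $H$ changes by at most a factor $e^\Sigma$ in either direction of time.

Next define the dual energy

$$H^*(X)=\sup_Y\frac{\Omega(Y,X)^2}{H(Y)}=\langle u_f,(L+G)^{-1}u_f\rangle+\langle w_f,L^{-1}w_f\rangle .$$

It is finite because $\int nw_f\,d^2r$ is conserved and vanishes. Since $\Omega$ is conserved, $H^*$ also changes by at most a factor $e^\Sigma$.

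At the measurement time, $H=\mathcal K$. Also $H^*\le\mathcal G$, because $L\ge0$. At the time $t_0$ when the flow starts, we therefore have $H\le e^\Sigma\mathcal K$ and $H^*\le e^\Sigma\mathcal G$.

At $t_0$ the gas is uniform. Let $h_k=\varepsilon_ku_{f,k}^2+(\varepsilon_k+G)w_{f,k}^2$. Then

$$H=\sum_{k\ne0}h_k,\qquad H^*=\frac{u_{f,0}^2}{G}+\sum_{k\ne0}\frac{h_k}{E_k^2}.$$

In Eq. (S2), we bound the modes with $k\ne0$ by Eq. (S4) and $\coth y\le1+1/y$. For $k=0$, where $w_{f,0}=0$, we use $\zeta^2\le\hbar\gamma/\pi G$. The result is

$$4\,\mathrm{Var}\langle f,w\rangle_t\le\sum_{k\ne0}\frac{h_k}{E_k}+\frac{\hbar\gamma}\pi H^*\le\sqrt{HH^*}+\frac{\hbar\gamma}\pi H^* ,$$

where the last step is the Cauchy–Schwarz inequality. This proves Eq. (10).

### Gas at rest, Eq. (11)

Write the field in $|0\rangle$ as $\sqrt n\,(1+\delta n/2n+i\,\delta\theta)$. For each $\mathbf k$, the shear rotates this field and the longitudinal spectator field into each other by the angle $Rk$.

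Linearizing Eq. (3) shows that $\boldsymbol\tau$ equals the field $\mathbf w$ after the shear. The symbol $\hat{\mathbf k}\sin Rk$ is odd in $\mathbf k$, so $\delta n$ does not contribute to it, and

$$\hat{\mathbf k}\cdot\boldsymbol\tau_{\mathbf k}=i\sin(Rk)\,\delta\theta_{\mathbf k}+\cos(Rk)\,\hat{\mathbf k}\cdot\mathbf w_{\mathbf k}.$$

Dividing by $i\sin Rk$ gives an unbiased estimate of $\delta\theta_{\mathbf k}$. The two terms are independent, so its variance is

$$\frac1{4nS_k}+\frac{\zeta_k^2\cot^2(Rk)}{4n}.$$

A phase pattern $g$ is generated by $\int g\,\hat n\,d^2r$. For a pure state, the quantum Fisher information is four times the variance of the generator [17]. For a normalized mode this is $4nS_k$, which gives the equality in Eq. (11).

The inequality follows from Eq. (9), together with $S_k\le\xi_dk$, $\varepsilon_k/E_k\le\xi_sk$, and $\cot Rk\le1/(Rk)$.
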